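\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vs}{\langle\varphi^{2}\rangle_{\mathrm{s}}}

\begin{document}

\title{Wightman function and the sign of the Casimir densities for boundaries of arbitrary shape in a constant curvature space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Wightman function and the vacuum expectation values (VEVs) of the field squared and the energy-momentum tensor for a scalar field in a space of constant negative curvature. The boundary is compact and of arbitrary shape, and the boundary condition is of Dirichlet type or of Robin type with a variable coefficient. For the Dirichlet condition we prove that the boundary-induced energy density of a minimally coupled field is negative at every point, for every shape, mass and dimension. This follows from an inequality between the energy density and the mean field squared in which both the constant and the range of the curvature coupling are optimal. The negativity also holds in Minkowski spacetime. For the Robin condition we give the stability criterion and prove that the induced field squared is positive whenever the coefficient is nonnegative and the vacuum is stable. At large distances the shape enters the leading terms of all the VEVs through a single function of the direction. Among Dirichlet bodies of a given volume, the sphere minimizes the angular average of its magnitude.
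\end{abstract}

\section{Introduction}

In semiclassical gravity the metric is sourced by the vacuum expectation value (VEV) of the energy-momentum tensor, which need not obey the classical energy conditions \cite{Birr82}. The standard example is the negative energy density between two Casimir plates. Most of what is known about such densities comes from geometries in which the variables separate, so it is hard to tell which of their properties are general and which are due to symmetry.

For a static space of constant negative curvature, the Wightman function and the VEVs inside and outside a Robin sphere were found by Bellucci, Saharian and Saharyan \cite{BSS}. They showed that the sphere-induced VEVs decay exponentially even for massless fields. Their statement on the sign of the field squared rests on a numerical check, and the sign of the energy density was obtained from asymptotic formulas and plots. Later work treated the Milne universe \cite{SP20} and the hyperbolic vacuum of de Sitter spacetime \cite{SP21}, again for a sphere. The stability of a Robin field outside a convex set in the hyperbolic plane was studied recently in Ref.~\cite{CKL}.

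Boundaries of general shape have been considered mainly in flat spacetime. The behavior near the boundary is known from Ref.~\cite{DC}. Scattering methods give the interaction energy of compact bodies \cite{EGJK} and the sign of the force between mirror images \cite{KK}. Fang and Strohmaier \cite{FS} constructed the renormalized energy-momentum tensor for Dirichlet obstacles rigorously and related it to boundary layer operators. The sign of a force, however, does not fix the sign of the energy density \cite{SF}. Quantum energy inequalities bound this density a priori \cite{FP,Mar}, but do not determine its sign either. We know of no earlier theorem giving the sign at all points for a general boundary, even in flat spacetime.

In this paper the sphere of Ref.~\cite{BSS} is replaced by an arbitrary compact boundary. Our main result is the inequality (\ref{main}). For a minimally coupled massless field with the Dirichlet condition, in $D$ spatial dimensions with curvature radius $a$, it states that the boundary-induced VEVs obey
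\begin{equation}
\langle T_0^0\rangle_{\mathrm s}<\frac{(D-1)^2}{2a^2}\,\vs<0
\end{equation}
at every point, with the best possible constant. We also determine the sign of the field squared for a range of Robin conditions, find the large-distance behavior for any shape, and show that the sphere is extremal. The tools are known: layer operators as in Refs.~\cite{EGJK,FS}, the ground state representation used for Hardy inequalities \cite{Fitz}, and two-point rearrangement \cite{BT,BS}. The new step is to combine the ground state representation with a pointwise bound on the gradient of the free Green function.

Section \ref{sec:WF} gives the stability criterion and the Wightman function. The field squared is treated in Section \ref{sec:phi} and the energy-momentum tensor in Section \ref{sec:EMT}. Section \ref{sec:iso} compares bodies of equal volume, and Section \ref{sec:concl} collects the results and their limitations. The properties of the boundary operators are established in appendix \ref{app:op} and the rearrangement inequality in appendix \ref{app:re}.

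\section{Wightman function}
\label{sec:WF}

\subsection{Geometry of the problem}

The background is $\mathbb R\times H^D$, $D\geq2$, with the line element
\begin{equation}
ds^2=dt^2-a^2(dr^2+\sinh^2r\,d\omega_{D-1}^2).
\end{equation}
From now on $a=1$. We denote the origin by $o$, the geodesic distance by $d(x,y)$ and the spatial Laplacian by $\Delta$. A field with mass $m$ and curvature coupling $\xi$ obeys
\begin{equation}
(\partial_t^2+L+z_m^2)\varphi=0,\qquad L=-\Delta-\rho^2,
\end{equation}
where
\begin{equation}
\rho=\frac{D-1}{2},\qquad z_m^2=m^2-D(D-1)(\xi-\xi_D),\qquad \xi_D=\frac{D-1}{4D}.
\end{equation}
The spectrum of $L$ on $H^D$ is $[0,\infty)$. We assume that $z_m$ is real and nonnegative, and treat $\xi$ and $z_m$ as independent parameters.

The field lives in a connected open region $\Omega$ lying on one side of its boundary $\Sigma$. The boundary is smooth and compact, and may have several components. We put $K=H^D\setminus\Omega$. Either $\Omega$ is bounded (interior problem) or $K$ is compact (exterior problem). The distance from $x$ to $\Sigma$ is denoted by $d_x$. On $\Sigma$ we impose the Dirichlet boundary condition (BC) or the Robin BC
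\begin{equation}
\partial_n\varphi=\beta\varphi .
\end{equation}
Here $n$ is the unit normal pointing out of $\Omega$ and $\beta$ is a smooth real function. The sign of $\beta$ is that of Ref.~\cite{BSS}.

\subsection{Green function in the boundary-free geometry}

For $z>0$ the kernel of $(L+z^2)^{-1}$ is $G_z(x,y)=g_z(d(x,y))$, where $g_z$ is a hypergeometric function (see, e.g., Refs.~\cite{Camp,GZ}). Its series is
\begin{equation}
g_z(d)=\sum_{j=0}^\infty c_j(z)e^{-(z+\rho+2j)d},\qquad
c_j(z)=\frac{(\rho)_j}{2\pi^\rho j!}\frac{\Gamma(z+\rho+j)}{\Gamma(z+1+j)} .
\label{series}
\end{equation}
All the coefficients are positive. Therefore
\begin{equation}
v_z(d)\equiv-\partial_d\ln g_z(d)>z+\rho .
\label{v}
\end{equation}
In addition, $\partial_z\ln c_j=\psi(z+\rho+j)-\psi(z+1+j)$. The digamma function $\psi$ is increasing and concave, and so
\begin{equation}
\partial_z\ln g_z(d)\leq h-d,\qquad h=\max\{0,\psi(\rho)-\psi(1)\}.
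\label{h}
\end{equation}
Note that $h=0$ for $D=2,3$.

\subsection{Wightman function in the presence of the boundary}

We write $(f,f')=\int_\Sigma ff'$. For $U=\Omega$ or $U=K$, let
\begin{equation}
\mathcal E_z^U[u]=\int_U\left[|\nabla u|^2+(z^2-\rho^2)u^2\right].
\end{equation}
For $z>0$, among the functions in $H^1(U)$ with boundary value $f$, this form is minimized by the unique solution of $(L+z^2)u=0$. The minimum is $(f,\Lambda_z^Uf)$, where $\Lambda_z^U f$ is the derivative of the solution along the normal pointing out of $U$. Let $S_z$ be the positive operator on $\Sigma$ with the kernel $G_z(y,y')$. The jump relation for a single layer \cite{McL} gives
\begin{equation}
S_z^{-1}=\Lambda_z^\Omega+\Lambda_z^K=A_z+B_z,\qquad
A_z=\Lambda_z^\Omega-\beta,\qquad B_z=\Lambda_z^K+\beta .
\label{AB}
\end{equation}
In appendix \ref{app:op} we show that these operators are analytic in $z$ up to and including $z=0$.

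Minimizing the Robin quadratic form at a fixed boundary value $f$ gives $(f,A_zf)$, which is nondecreasing in $z$. Hence imaginary frequencies are absent if and only if
\begin{equation}
\kappa\equiv\inf_f\frac{(f,A_{z_m}f)}{(f,f)}\geq0 .
\end{equation}
We exclude the marginal case and call the vacuum stable when $\kappa>0$. This is assumed whenever the Robin BC is considered. For constant $\beta$ it means $\beta<\beta_c$, where $\beta_c$ is the lowest eigenvalue of $\Lambda^\Omega_{z_m}$. If $o$ is any interior point of $K$, Eq.~(\ref{gs}) gives
\begin{equation}
\beta_c\geq\min_\Sigma\left[-v_{z_m}(r)\,\partial_nr\right].
\label{betac}
\end{equation}
In particular, the Neumann vacuum outside a strictly star-shaped body is stable for every $z_m\geq0$. Outside a sphere of radius $r_0$ centered at $o$ there is equality, $\beta_c=v_{z_m}(r_0)$. Taking $z_m=0$ and using Eq.~(\ref{v}), we see that the sphere has no bound states for $\beta\leq\rho$, as observed numerically in Ref.~\cite{BSS}.

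For $x\in\Omega$, let $G_x$ be the restriction of $G_z(x,\cdot)$ to $\Sigma$, and put
\begin{equation}
P_x=S_z^{-1}G_x .
\end{equation}
The solution in $\Omega$ with boundary value $f$ is the potential of the layer $S_z^{-1}f$, that is, $u(x)=(P_x,f)$. Thus $P_x$ is the Poisson kernel. The Dirichlet Green function is
\begin{equation}
G_z^{\mathrm D}(x,x')=G_z(x,x')-(G_x,P_{x'}),
\end{equation}
and $P_x=-\partial_nG_z^{\mathrm D}(x,\cdot)$. The function $G_z^{\mathrm D}$ is the Laplace transform, in the variable $z^2$, of a positive heat kernel, and it vanishes on $\Sigma$. It follows that
\begin{equation}
P_x(y)\geq0\quad\text{and}\quad P_x(y)\ \text{is nonincreasing in }z .
\label{P}
\end{equation}

To obtain the Robin Green function we add to $G_z^{\mathrm D}(\cdot,x')$ the solution with some boundary value $f$. The BC reads $-P_{x'}+\Lambda_z^\Omega f=\beta f$, so $f=A_z^{-1}P_{x'}$. For both BCs the Green function is therefore $G_z+G_z^{\mathrm s}$, with
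\begin{equation}
G_z^{\mathrm s}(x,x')=(G_x,T_zG_{x'}),\qquad
T_z=\begin{cases}-S_z^{-1}&\text{(Dirichlet)},\\ B_z+B_zA_z^{-1}B_z&\text{(Robin)}.\end{cases}
\label{T}
\end{equation}
In the second line we have simplified $S_z^{-1}A_z^{-1}S_z^{-1}-S_z^{-1}$ by using Eq.~(\ref{AB}). Appendix \ref{app:op} shows that, for $z\geq z_m$ and $d_x,d_{x'}\geq d_0>0$,
\begin{equation}
|\nabla^j\nabla'^{j'}G_z^{\mathrm s}(x,x')|\leq C(1+z)^Ne^{-(z+\rho)(d_x+d_{x'})},
\label{est}
\end{equation}
where $C$ and $N$ do not depend on $z$, $x$ or $x'$.

The Wightman function is the kernel of $e^{-iE(t-t')}/(2E)$, where $E^2=L+z_m^2$ with the given BC. For $t-t'=-i\tau$, $\tau>0$, we use
\begin{equation}
\frac{e^{-E\tau}}{2E}=\frac1\pi\int_0^\infty dk\,\frac{\cos k\tau}{E^2+k^2}.
\end{equation}
The smeared resolvent is bounded as $k\to0$, so there is no infrared divergence. Now we subtract the same formula for the boundary-free function $W_0$. By Eq.~(\ref{est}), the resulting integral is analytic in the strip $|\mathrm{Im}\,\tau|<d_x+d_{x'}$. Continuing to real time, we get $W=W_0+W_{\mathrm s}$ with
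\begin{equation}
W_{\mathrm s}=\I\left[\cosh(k(t-t'))\,G_z^{\mathrm s}(x,x')\right],\qquad |t-t'|<d_x+d_{x'} .
\label{W}
\end{equation}
Here and below
\begin{equation}
\I[F]=\frac1\pi\int_0^\infty dk\,F,\qquad z=\sqrt{k^2+z_m^2}.
\end{equation}
For a sphere with constant $\beta$, the operator $T_z$ is diagonal in spherical harmonics, and Eq.~(\ref{W}) becomes the partial-wave representation of Ref.~\cite{BSS}.

\section{VEV of the field squared}
\label{sec:phi}

Away from $\Sigma$ only the boundary-free VEVs need renormalization, and they do not depend on the point. The boundary-induced part of the field squared is $\vs=\I[G_z^{\mathrm s}(x,x)]$. For the Dirichlet BC,
\begin{equation}
\vs=-\I[\Phi_z],\qquad \Phi_z(x)=(G_x,S_z^{-1}G_x)=(G_x,P_x)>0 .
\label{Phi}
\end{equation}
This is the familiar domain monotonicity of the Green function.

The Robin case is less immediate. For compact $K$ and $z<\rho$, a constant trial function shows that $\Lambda_z^K$ is not positive. Outside a Neumann sphere, for example, the $l=0$ contribution to $G_z^{\mathrm s}(x,x)$ is negative for these $z$. They occur whenever $z_m<\rho$, in particular for a conformally coupled massless field. The sign therefore cannot be found mode by mode.

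However, $G_z(x,\cdot)$ is itself the solution in $K$ with boundary value $G_x$. Since $A_z^{-1}$ is positive, Eqs.~(\ref{T}) and (\ref{v}) give
\begin{align}
G_z^{\mathrm s}(x,x)&\geq\mathcal E_z^K[G_z(x,\cdot)]+\int_\Sigma\beta G_x^2\notag\\
&>2z(z+\rho)\int_KG_z^2(x,\cdot)+\int_\Sigma\beta G_x^2 .
\end{align}
Hence, at every point and for every shape,
\begin{equation}
\vs>0\qquad\text{if $\beta\geq0$ and the vacuum is stable.}
\label{pos}
\end{equation}
Moreover, $\vs$ is nondecreasing in $\beta$ throughout the stable range, because $A_z^{-1}$ is.

Now consider the exterior problem at large distances, $x=(r,\omega)$. For $y\in\Sigma$ one has
\begin{equation}
\cosh d(x,y)=\cosh r\cosh r_y-\omega\cdot\omega_y\sinh r\sinh r_y .
\end{equation}
Thus $e^{r-d(x,y)}$ is a smooth positive function of $e^{-2r}$, $\omega$ and $y$, up to and including $e^{-2r}=0$. Its limiting value is $(\cosh r_y-\omega\cdot\omega_y\sinh r_y)^{-1}$. From Eqs.~(\ref{series}) and (\ref{T}) we obtain
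\begin{equation}
G_z^{\mathrm s}(x,x')=e^{-(z+\rho)(r+r')}\mathcal F_z(e^{-2r},\omega;e^{-2r'},\omega'),
\label{F}
\end{equation}
where $\mathcal F$ is smooth in all its arguments, including $z\geq z_m$. We define the amplitude
\begin{align}
\mathcal A_z(\omega)&=\mathcal F_z(0,\omega;0,\omega)=c_0^2(z)\,(u_\omega,T_zu_\omega),\label{amp}\\
u_\omega(y)&=(\cosh r_y-\omega\cdot\omega_y\sinh r_y)^{-z-\rho}.\notag
\end{align}

For the Dirichlet BC the amplitude is strictly negative. For $\beta\geq0$ it is strictly positive. Indeed, the horospherical wave $u_\omega$ solves $(L+z^2)u_\omega=0$ and obeys $|\nabla u_\omega|=(z+\rho)u_\omega$, so that
\begin{equation}
(u_\omega,B_zu_\omega)=2z(z+\rho)\int_Ku_\omega^2+\int_\Sigma\beta u_\omega^2 .
\end{equation}
This is positive unless $z=0$ and $\beta\equiv0$. In that case $B_zu_\omega=-\partial_nu_\omega$, which is nonzero at the point of $\Sigma$ where $u_\omega$ attains its maximum over $K$. The second term of $T_z$ then gives a positive contribution.

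By Eq.~(\ref{est}), the range $z>z_m+1$ contributes to $\vs$ an amount $O(e^{-2(z_m+\rho+1)r})$. On the remaining range we use Eq.~(\ref{F}) and Laplace's method. The result, uniformly in $\omega$, is
\begin{equation}
\vs=e^{-2(z_m+\rho)r}\left[\mathcal A_{z_m}(\omega)+O(1/r)\right]\times
\begin{cases}\frac12\sqrt{z_m/(\pi r)},&z_m>0,\\ 1/(2\pi r),&z_m=0.\end{cases}
\label{tail}
\end{equation}
The decay laws found for the sphere in Ref.~\cite{BSS} thus hold for every compact body. For the Dirichlet BC and for $\beta\geq0$, no shape and no direction gives a faster decay.

\section{Energy-momentum tensor}
\label{sec:EMT}

We use the same expression for the energy-momentum tensor as Ref.~\cite{BSS}. Since $W_{\mathrm s}$ is even in $t-t'$, there is no energy flux. In a static orthonormal frame, the induced energy density $\varepsilon=\langle T_0^0\rangle_{\mathrm s}$ and stresses $p_{ij}=\langle T_{ij}\rangle_{\mathrm s}$ are
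\begin{align}
\varepsilon&=-\I[k^2G_z^{\mathrm s}(x,x)]+\left(\tfrac14-\xi\right)\Delta\vs,\label{eps}\\
p_{ij}&=\I\left[\nabla_i\nabla_j'G_z^{\mathrm s}|_{x'=x}\right]
+\left[\left(\xi-\tfrac14\right)\delta_{ij}\Delta-\xi\nabla_i\nabla_j-2\rho\xi\delta_{ij}\right]\vs .\label{pij}
\end{align}
Except in the last subsection, the BC is the Dirichlet one.

\subsection{Sign of the energy density}

Equations (\ref{Phi}) and (\ref{eps}) give
\begin{equation}
\varepsilon=\I\left[k^2\Phi_z-\left(\tfrac14-\xi\right)\Delta\Phi_z\right].
\label{epsD}
\end{equation}
As a function of $x$, $G_x$ solves $(L+z^2)G_x=0$. Therefore
\begin{equation}
\Delta\Phi_z=2\alpha_z+2(z^2-\rho^2)\Phi_z,\qquad
\alpha_z=\sum_{i=1}^D(\nabla_iG_x,S_z^{-1}\nabla_iG_x),
\label{alpha}
\end{equation}
where $\nabla_i$ acts on $x$. For $\xi<1/4$ the two terms in Eq.~(\ref{epsD}) compete, and we need a lower bound on $\alpha_z$.

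Let $f$ be a smooth real function on $\Sigma$. We use $f(y)f(y')\leq[f^2(y)+f^2(y')]/2$, the positivity of $P_x$ and of the kernel of $S_z$, and the relation $S_zP_x=G_x$. They give
\begin{equation}
(fP_x,S_zfP_x)\leq\int_\Sigma f^2P_x\,S_zP_x=\int_\Sigma f^2G_xP_x .
\end{equation}
Since $S_z$ is a positive operator, $(F,S_z^{-1}F)\geq2(F,\sigma)-(\sigma,S_z\sigma)$ for all $F$ and $\sigma$. With $F=fG_x$ and $\sigma=fP_x$ we find
\begin{equation}
(fG_x,S_z^{-1}fG_x)\geq\int_\Sigma f^2G_xP_x .
\label{hardy}
\end{equation}
This is a Hardy inequality of the ground state type (cf.\ Ref.~\cite{Fitz}).

Now take $f=\nabla_i\ln G_x$ and sum over $i$. The sum of the squares of these functions is $v_z^2(d(x,y))$. By Eq.~(\ref{v}),
\begin{equation}
\alpha_z\geq\int_\Sigma v_z^2\,G_xP_x>(z+\rho)^2\Phi_z ,
\label{key}
\end{equation}
and hence
\begin{equation}
\Delta\Phi_z>4z(z+\rho)\Phi_z .
\label{sub}
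\end{equation}

We introduce the notation
\begin{equation}
\gamma=(1-4\xi)z_m(z_m+\rho)
\end{equation}
and insert Eq.~(\ref{sub}) in Eq.~(\ref{epsD}). Using $z(z+\rho)=z_m(z_m+\rho)+k^2+\rho(z-z_m)$, for $\xi<1/4$ we get
\begin{equation}
\varepsilon-\gamma\vs<\I\left[\left\{4\xi k^2-(1-4\xi)\rho(z-z_m)\right\}\Phi_z\right].
\label{pre}
\end{equation}
For $\xi\geq1/4$ the same relation holds with $\geq$ in place of $<$. For $k>0$ the expression in braces is negative if $\xi\leq0$ and positive if $\xi\geq1/4$. We arrive at our main result: \emph{for any Dirichlet boundary, any $D\geq2$ and any $z_m\geq0$, at every point of the interior or exterior region,}
\begin{equation}
\begin{aligned}
\varepsilon&<\gamma\vs\leq0&&\text{for }\xi\leq0,\\
\varepsilon&>\gamma\vs\geq0&&\text{for }\xi\geq1/4 .
\end{aligned}
\label{main}
\end{equation}
The optimality of these inequalities is shown in Section \ref{sec:large}.

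\subsection{Intermediate couplings and the null energy condition}

More follows from the dependence on $k$. Let $w(k)\geq0$ with $w(0)=0$, and let $J(k)\geq0$ be nonincreasing. Then
\begin{equation}
\I[J\,\partial_kw]\geq0
\label{mono}
\end{equation}
whenever the integral converges absolutely. This is clear when $J$ is the indicator function of $[0,k_0]$, and a general $J$ is a positive superposition of these.

Suppose that $\lambda=d_x-h>0$. By Eqs.~(\ref{h}), (\ref{P}) and (\ref{Phi}), the function $J=e^{\lambda z}\Phi_z$ is nonincreasing. For $w=kze^{-\lambda z}$ one has
\begin{equation}
e^{\lambda z}\partial_kw=z+k^2/z-\lambda k^2\leq2z-\lambda k^2 .
\end{equation}
Therefore
\begin{equation}
\I[k^2\Phi_z]\leq\frac2\lambda\,\I[z\Phi_z].
\label{k2}
\end{equation}
For $0<\xi<1/4$, Eqs.~(\ref{epsD}) and (\ref{sub}) with $z\geq k$ give $\varepsilon<\I[\{4\xi k^2-(1-4\xi)\rho z\}\Phi_z]$. Combining this with Eq.~(\ref{k2}), we find
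\begin{equation}
\varepsilon<0\qquad\text{for}\qquad 0<\xi<\tfrac14,\quad d_x\geq h+\frac{8\xi}{(1-4\xi)\rho}.
\label{far}
\end{equation}
This distance depends neither on the shape nor on the mass. For conformal coupling it equals $4+h$.

The same estimate applies to the null energy condition. Let $\xi=0$, and let $l_i=\partial_t+e_i$ be the null vectors built from an orthonormal spatial frame. Equations (\ref{eps}), (\ref{pij}) and (\ref{key}) give
\begin{equation}
\sum_{i=1}^D\langle T(l_i,l_i)\rangle_{\mathrm s}=\I[Dk^2\Phi_z-\alpha_z]<2\rho\,\I[(k^2-z)\Phi_z].
\label{nec}
\end{equation}
By Eq.~(\ref{k2}), the induced tensor of a minimally coupled field violates the null energy condition at every point with $d_x\geq2+h$.

For $D=3$ the negativity at all points extends to positive $\xi$. In this case $g_z=e^{-zd}/(4\pi\sinh d)$ and $v_z=z+\coth d$. Put $b=1/\sinh^2d$. For $\xi=3/28$, Eqs.~(\ref{epsD}), (\ref{alpha}) and (\ref{key}) with $z\geq k$ yield
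\begin{equation}
\varepsilon\leq-\frac27\int_\Sigma\I[P_x\,g_zY],\qquad Y=2z\coth d+b-\tfrac32k^2,
\end{equation}
where $d=d(x,y)$. Choose $w=k\,[3z/(2d)+b]\,g_z$. Since $bd<1/d$ and $k^2/z\leq z$,
\begin{align}
\frac{\partial_kw}{g_z}&=\frac{3z}{2d}+b-\frac32k^2+\frac{k^2}{z}\left(\frac3{2d}-bd\right)\notag\\
&\leq z\left(\frac3d-bd\right)+b-\frac32k^2<Y .
\end{align}
The last step is equivalent to
\begin{equation}
d\sinh2d+d^2-3\sinh^2d=\sum_{j\geq2}\frac{2^{2j-1}(2j-3)}{(2j)!}\,d^{2j}>0 .
\end{equation}
Equation (\ref{mono}) with $J=P_x(y)$ now gives $\varepsilon<0$. By Eq.~(\ref{sub}), $\varepsilon$ increases with $\xi$ at fixed $z_m$. Hence
\begin{equation}
\varepsilon<0\quad\text{at every point, for }D=3\text{ and }\xi\leq3/28 .
\label{D3}
\end{equation}
The number $3/28$ cannot be raised above $\xi_3=1/6$, because near a Dirichlet sphere the leading term of $\varepsilon$ is a positive multiple of $\xi-\xi_D$ \cite{BSS}.

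\subsection{Minkowski bulk and irregular boundaries}

The derivation of Eq.~(\ref{epsD}), of Eq.~(\ref{alpha}) and of the first inequality in Eq.~(\ref{key}) also applies in flat space, with $\rho=0$ and $z_m=m$. For $m=0$ the integrals converge at $k=0$. Indeed, the maximum principle gives $|G_z^{\mathrm s}(x,x')|\leq g_z(d_{x'})$, which grows at most logarithmically as $z\to0$, and interior elliptic estimates control the derivatives.

In flat space $g_z\propto(z/d)^\nu K_\nu(zd)$ with $\nu=D/2-1$, and $v_z=zK_{\nu+1}/K_\nu$. The Cauchy--Schwarz inequality applied to $2K_\nu(s)=\int_{\mathbb R}e^{\nu t-s\cosh t}dt$ gives $K_{\nu+1}K_{\nu-1}>K_\nu^2$. With the recurrence relations for $K_\nu$ we obtain
\begin{equation}
v_z^2>z^2+(D-2)\frac{v_z}{d},\qquad
\partial_k\left(\frac{kv_zg_z}{d}\right)=\left(\frac{v_z}{d}-k^2\right)g_z .
\end{equation}
Equations (\ref{key}) and (\ref{mono}) then imply $\I[\alpha_z]>\I[\{m^2+(D-1)k^2\}\Phi_z]$, so that $\I[\Delta\Phi_z]>2\I[(2m^2+Dk^2)\Phi_z]$. Thus, for any Dirichlet boundary in Minkowski spacetime and at every point,
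\begin{equation}
\varepsilon<(1-4\xi)m^2\vs\leq0\qquad\text{for}\quad\xi\leq\frac{D-2}{4D}.
\label{flat}
\end{equation}
Here $\varepsilon$ is the full renormalized energy density. The necessary condition coming from the behavior near a wall is $\xi\leq(D-1)/(4D)$.

The smoothness and compactness of the boundary can also be dropped. Let $\Omega$ be any connected open set, in either background, and exhaust it by smooth bounded regions $\Omega_n$. Their Dirichlet Green functions increase to that of $\Omega$. The kernels $-G_z^{\mathrm s}$ are nonnegative solutions in each argument, and near a given point they are bounded by the kernel for a fixed small ball. By interior elliptic estimates they converge with all their derivatives, under a majorant integrable in $k$. Consequently, Eqs.~(\ref{pre}), (\ref{far}), (\ref{nec}), (\ref{D3}) and (\ref{flat}) hold for $\Omega$ in non-strict form. Equation (\ref{main}) remains strict wherever $\vs\neq0$, since the right-hand side of Eq.~(\ref{pre}) is then nonzero. This covers plates, wedges, boxes and screens with holes.

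\subsection{Large distances}
\label{sec:large}

We return to a smooth compact body in $H^D$, with either BC. Put $s=z+\rho$, and insert Eq.~(\ref{F}) in Eqs.~(\ref{eps}) and (\ref{pij}). Up to exponentially small corrections, a radial derivative gives a factor $-s$ on each argument of $G_z^{\mathrm s}$. On $G_z^{\mathrm s}(x,x)$, the Laplacian gives $4zs$, the radial Hessian gives $4s^2$, and each diagonal tangential component of the Hessian gives $-2s$. For the energy density and the radial and tangential stresses we get
\begin{equation}
(\varepsilon,p_r,p_\perp)=\I\left[e^{-2sr}\mathcal A_z\cdot\left((1-4\xi)zs-k^2,\ \rho q_z,\ -zq_z\right)\right]+O(e^{-(2z_m+2\rho+1)r}),
\label{Ttail}
\end{equation}
where the integral is taken over $z\leq z_m+1$ and
\begin{equation}
q_z=(1-4\xi)z-2D(\xi-\xi_D).
\end{equation}
The off-diagonal stresses are at most of the order of the remainder.

Assume $\mathcal A_{z_m}(\omega)\neq0$, which is always true for the Dirichlet BC and for $\beta\geq0$. For $z_m>0$, the mean values of $k^2$ and $z-z_m$ in the Laplace integral are $z_m/(2r)$ and $1/(4r)$ to leading order. Hence
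\begin{equation}
\frac{\varepsilon}{\vs}=\gamma+\frac{(1-4\xi)\rho-8\xi z_m}{4r}+O(r^{-2}),
\label{ratio}
\end{equation}
while $p_r/\vs\to\rho q_{z_m}$ and $p_\perp/\vs\to-z_mq_{z_m}$. For $z_m=0$,
\begin{equation}
\frac{r\varepsilon}{\vs}\to\frac{(1-4\xi)\rho}{2},\qquad
\frac{p_r}{\vs}\to\rho q_0,\qquad
\frac{rp_\perp}{\vs}\to-\frac{q_0}{2}.
\label{ratio0}
\end{equation}
These limits are independent of the shape and of the BC, and they agree with those for the sphere \cite{BSS}. For a conformally coupled massless field one has $q_0=0$, and the leading stresses given in that reference vanish. In this case $q_z=z/D$, and Eq.~(\ref{Ttail}) gives
\begin{equation}
\varepsilon\simeq p_r\simeq\frac{\rho}{2Dr}\vs,\qquad p_\perp\simeq-\frac{1}{2Dr^2}\vs .
\end{equation}

Equations (\ref{ratio}) and (\ref{ratio0}) show that the constant $\gamma$ in Eq.~(\ref{main}) cannot be improved, since it is approached outside every body. The ranges of $\xi$ are optimal as well. For $0<\xi<1/4$, the $1/r$ term in Eq.~(\ref{ratio}) takes both signs as $z_m$ runs over $(0,\infty)$. Neither inequality between $\varepsilon$ and $\gamma\vs$ can then hold for all $z_m$.

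\section{Casimir densities induced by bodies of a given volume}
\label{sec:iso}

We now ask which Dirichlet body of a given volume disturbs the distant vacuum least. Let $K$ be a smooth compact body, possibly disconnected, contained in the ball $r<R$. Let $K^*$ be the ball of the same volume centered at $o$, and mark the quantities belonging to it by a star. In appendix \ref{app:re} we prove that, for every $z>0$,
\begin{equation}
\int_{r>R}\Phi_z\geq\int_{r>R}\Phi_z^* .
\label{isoz}
\end{equation}
Integration over $k$ gives
\begin{equation}
\int_{r>R}|\vs|\geq\int_{r>R}|\vs^*| .
\label{isoR}
\end{equation}
By Eq.~(\ref{tail}), both sides are finite if $z_m>0$.

According to Eq.~(\ref{F}), as $R\to\infty$ the left-hand side of Eq.~(\ref{isoz}) equals
\begin{equation}
\frac{e^{-2zR}}{2^Dz}\left[\int d\omega\,|\mathcal A_z(\omega)|+o(1)\right],
\end{equation}
and similarly for the right-hand side. Therefore
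\begin{equation}
\frac1{|S^{D-1}|}\int d\omega\,|\mathcal A_z(\omega)|\geq|\mathcal A_z^*| ,
\label{isoA}
\end{equation}
and by continuity this holds for $z=0$ too. It follows from Eqs.~(\ref{tail}), (\ref{ratio}) and (\ref{ratio0}) that the sphere minimizes the magnitude of the leading term of the angle-averaged field squared. For $\xi\neq1/4$ the same is true of the energy density. The large-distance Dirichlet formulas of Ref.~\cite{BSS} are thus sharp lower bounds, in this averaged sense, for all bodies of the same volume.

\section{Conclusion}
\label{sec:concl}

We have extended the Casimir problem of Ref.~\cite{BSS} from a sphere to a compact boundary of arbitrary shape, with a variable Robin coefficient. The Wightman function is given by Eqs.~(\ref{T}) and (\ref{W}), and the critical coefficient is bounded by Eq.~(\ref{betac}). The induced field squared is positive for every stable BC with $\beta\geq0$, Eq.~(\ref{pos}), including the cases in which individual partial waves are negative.

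The central result is the optimal inequality (\ref{main}). It shows that a Dirichlet boundary of any shape lowers the energy density of a minimally coupled field at every point. Its flat counterpart is Eq.~(\ref{flat}). For $0<\xi<1/4$ the induced density is negative beyond the distance (\ref{far}), and for $D=3$ it is negative everywhere up to $\xi=3/28$. Far from a body, the leading terms of all the VEVs are fixed by the amplitude (\ref{amp}), which obeys the isoperimetric inequality (\ref{isoA}) in the Dirichlet case.

Several questions remain open. We have not found the largest $\xi$ for which the induced Dirichlet energy density is negative everywhere for all shapes; for $D=3$ it lies between $3/28$ and $1/6$. The violation of the null energy condition is proved only for $d_x\geq2+h$. For Robin conditions we know the sign of the energy density only at large distances. Finally, we have not shown that the sphere is the only minimizer in Eq.~(\ref{isoA}).

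\appendix

\section{On the boundary operators}
\label{app:op}

We regard $S_z$ as a map from $H^{-1/2}(\Sigma)$ to $H^{1/2}(\Sigma)$, and $\Lambda_z^U$ as a map in the opposite direction. For $z>0$ the form $\mathcal E_z$ is coercive on $H^1(H^D)$. The standard theory \cite{McL} then shows that $S_z$ is coercive and that Eq.~(\ref{AB}) holds.

We use the following known fact \cite{GZ}: for $\chi\in C_c^\infty(H^D)$, the operator $\chi(L+z^2)^{-1}\chi$ continues holomorphically from $\mathrm{Re}\,z>0$ to a neighborhood of $z=0$. By elliptic regularity it does so as a map from $H^{-1}$ to $H^1$. Taking traces, we see that $S_z$ is analytic on $[0,\infty)$. The form of $S_z$ is nonincreasing in $z$, so $S_0\geq S_1$ is coercive, and $S_z^{-1}$ is analytic on $[0,\infty)$ as well.

One of the sets $\Omega$ and $K$ is bounded. Its lowest Dirichlet eigenvalue for $L$ is strictly positive, and so its operator $\Lambda_z^U$ is analytic on $[0,\infty)$. The other one is analytic by Eq.~(\ref{AB}). In the minimum principle we may use a fixed bounded extension operator from $H^{1/2}(\Sigma)$ to $H^1(U)$. This gives
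\begin{equation}
(f,\Lambda_0^Uf)\leq(f,\Lambda_z^Uf)\leq C(1+z^2)\|f\|_{1/2}^2 ,
\end{equation}
so the norms of $\Lambda_z^U$ are $O(1+z^2)$.

Next, take $o$ in the interior of $K$ and put $g=g_z(r)$. This is a positive solution in $\Omega$. For smooth $u$ with compact support in $\overline\Omega$, integration by parts gives
\begin{equation}
\mathcal E_z^\Omega[u]=\int_\Omega g^2|\nabla(u/g)|^2-\int_\Sigma u^2\,v_z(r)\,\partial_nr .
\label{gs}
\end{equation}
By density the identity extends to $H^1(\Omega)$ for $z>0$. Dropping the first term gives Eq.~(\ref{betac}), with equality for a sphere and $u=g$. The case $z_m=0$ follows by continuity.

If instead we keep the first term on a collar of $\Sigma$, the trace and Poincar\'e inequalities give
\begin{equation}
(f,\Lambda_z^\Omega f)\geq c\|f\|_{1/2}^2-C(f,f),
\end{equation}
uniformly for bounded $z\geq0$. Together with $\kappa>0$, this makes $A_{z_m}$ coercive on $H^{1/2}(\Sigma)$. Since $A_z\geq A_{z_m}$, the inverse $A_z^{-1}$ is analytic and uniformly bounded for $z\geq z_m$. Hence $T_z$ is analytic there and $\|T_z\|=O(1+z^4)$.

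Finally, the coefficients in Eq.~(\ref{series}) are bounded by a power of $1+z+j$, and the covariant derivatives of $d(x,y)$ are bounded for $d\geq d_0$. Therefore
\begin{equation}
\|\nabla^jG_x\|_{1/2}\leq C(1+z)^Ne^{-(z+\rho)d_x},
\end{equation}
which proves Eq.~(\ref{est}).

\section{Rearrangement inequality}
\label{app:re}

Here we prove Eq.~(\ref{isoz}). We follow the polarization method of Baernstein and Taylor \cite{BT}, which was applied to heat kernels in constant curvature spaces in Ref.~\cite{BS}.

Fix $z>0$, and fix $R_1<R$ such that $K$ lies in the ball $r\leq R_1$. For a Lipschitz potential $V\geq0$ supported in this ball, put
\begin{equation}
G^V=(L+z^2+V)^{-1},\qquad M[V]=\int_{r>R}(G_z-G^V)(x,x).
\end{equation}
The kernel $G_z-G^V$ is smooth for $r,r'>R_1$. From $0\leq G^V\leq G_z$ and the resolvent identity,
\begin{equation}
|M[V]-M[V']|\leq\|V-V'\|_\infty\int_{r_x>R}\int_{r_y\leq R_1}G_z^2(x,y).
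\end{equation}
The integral is finite, so $M$ is finite and continuous in the uniform norm.

Let $\sigma$ be the reflection in a totally geodesic hyperplane not passing through $o$. Denote by $H_+$ the half-space containing $o$ and by $H_-$ the other one. The polarized potential $V^\sigma$ equals $\max(V,V\circ\sigma)$ on $H_+$ and $\min(V,V\circ\sigma)$ on $H_-$. It has the same distribution function as $V$, is supported in the same ball, and has no larger Lipschitz constant. We first show that $M[V^\sigma]\leq M[V]$.

Represent a function $u$ by its even and odd parts $(u\pm u\circ\sigma)/\sqrt2$ on $H_-$. Then $L$ becomes $\mathrm{diag}(L_{\mathrm N},L_{\mathrm D})$, with Neumann and Dirichlet conditions on the hyperplane. The potential becomes $\bar V+\delta X$, where $X$ exchanges the two components and
\begin{equation}
\bar V=\tfrac12(V+V\circ\sigma),\qquad\delta=\tfrac12(V-V\circ\sigma).
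\end{equation}
Polarization replaces $\delta$ by $-|\delta|$. Let $Q$ be the inverse of $\mathrm{diag}(L_{\mathrm N},L_{\mathrm D})+z^2+\bar V$. It has a nonnegative kernel, and
\begin{equation}
G^V=\sum_{j\geq0}Q(-\delta XQ)^j,\qquad G^{V^\sigma}=\sum_{j\geq0}Q(|\delta|XQ)^j .
\end{equation}
The series converge in norm, because $|\delta|\leq\bar V\leq\theta(z^2+\bar V)$ with $\theta=\|V\|_\infty/(z^2+\|V\|_\infty)<1$.

Comparing term by term, we see that all four blocks $\Gamma_{ab}$ of $\Gamma=G^{V^\sigma}-G^V$ have nonnegative kernels. For $x,x'\in H_-$ this gives
\begin{align}
\Gamma(x,x')&=\tfrac12\sum_{a,b}\Gamma_{ab}(x,x')\geq0,\\
\Gamma(x,x')+\Gamma(\sigma x,\sigma x')&=\sum_a\Gamma_{aa}(x,x')\geq0 .
\end{align}
By continuity these inequalities hold for $x'=x$ whenever the points involved have $r>R$. Up to a null set, the region $r>R$ consists of mirror pairs $\{x,\sigma x\}$ and of unpaired points, and the latter lie in $H_-$. Hence
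\begin{equation}
M[V]-M[V^\sigma]=\int_{r>R}\Gamma(x,x)\geq0 .
\end{equation}

Now consider all potentials $V'\geq0$ supported in $r\leq R_1$ that have the distribution function of $V$, no larger Lipschitz constant, and $M[V']\leq M[V]$. This set is closed under polarization, and it is compact by the Arzel\`a--Ascoli theorem. Let $V^*$ maximize $\int V'e^{-r}$ over it. A polarization strictly increases this integral unless it leaves the potential unchanged, so $V^*$ is invariant under all polarizations. If $r_x<r_y$, the reflection exchanging $x$ and $y$ then gives $V^*(x)\geq V^*(y)$. Thus $V^*$ is the radial nonincreasing rearrangement of $V$, and $M[V^*]\leq M[V]$.

Finally, we apply this to $\tau V$ with $V=\mathrm{dist}(\cdot,\Omega)$ and let $\tau\to\infty$. The potentials $V$ and $V^*$ are positive exactly in the interiors of $K$ and $K^*$. By the monotone convergence theorem for quadratic forms \cite{Sim}, $G^{\tau V}$ and $G^{\tau V^*}$ converge strongly to the Dirichlet resolvents outside $K$ and $K^*$. The kernels $G_z-G^{\tau V}$ increase with $\tau$ and solve $(L+z^2)u=0$ in each argument for $r>R_1$. They therefore converge locally uniformly there, and likewise for $V^*$. Monotone convergence in $M[\tau V^*]\leq M[\tau V]$ gives Eq.~(\ref{isoz}).

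\end{document}
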